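\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newcommand{\Ot}{\tilde O}

\title{Distance Oracles in Near-Linear Time:\\ Breaking the $\sqrt{k}$ Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The distance oracle of Thorup and Zwick has stretch $2k-1$, size $O(kn^{1+1/k})$ and query time $O(k)$, and is built in $O(kmn^{1/k})$ expected time. Spanners with the same stretch and size can be built in $O(km)$ time, and it is natural to ask for the same from oracles. Wulff-Nilsen (2012) made the dependence on $m$ linear at the price of an additive term $n^{1+O(1/\sqrt k)}$. The square root arises from building an oracle on top of a spanner, so that two stretch factors multiply. To our knowledge, later work has improved only the constant in this exponent.

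We reduce the exponent from $1/\sqrt k$ to $1/k^{1-o(1)}$. For every weighted undirected graph we construct an oracle with stretch $2k-1$, size $O(kn^{1+1/k})$ and query time $O(k)$ in time
\[
O\big(km+n^{1+1/k^{1-o(1)}}\big).
\]
The additive term thus almost matches the size of the oracle. The construction is deterministic. It rests on a hierarchy of contracted graphs in which the loss from sparsifying and the loss from answering queries offset each other.
\end{abstract}

\section{Introduction}

Let $G=(V,E,w)$ be a weighted undirected graph with $n$ vertices, $m$ edges and shortest path metric $d$. There are two standard ways to compress $d$. A \emph{$t$-spanner} is a subgraph that preserves all distances up to a factor $t$. A \emph{distance oracle} of \emph{stretch} $t$ is a data structure that, given $u,v\in V$, quickly returns a number between $d(u,v)$ and $t\cdot d(u,v)$. For both, stretch $2k-1$ is attainable with size about $n^{1+1/k}$, and this is best possible under Erd\H{o}s' girth conjecture \cite{ADD93,TZ05}. This paper concerns the time needed to attain the tradeoff.

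\subparagraph*{Efficient spanners.}
For spanners the question is well understood. A $(2k-1)$-spanner with $O(kn^{1+1/k})$ edges can be found in $O(km)$ time \cite{BS07}, even deterministically \cite{RTZ05}. Alstrup, Dahlgaard, Filtser, St\"ockel and Wulff-Nilsen \cite{ADFSW} showed that near-linear deterministic time also suffices for spanners that are light. Le and Solomon \cite{LS22} then obtained size $O(n^{1+1/k})$ and lightness $O(n^{1/k})$ at stretch $(2k-1)(1+\varepsilon)$ in nearly linear time.

\subparagraph*{Efficient oracles.}
Oracles have lagged behind. The construction of Thorup and Zwick \cite{TZ05} spends about $n^{1/k}$ time on every edge. Wulff-Nilsen \cite{Wul12} removed this overhead, obtaining time $O(\sqrt k\,m+kn^{1+c/\sqrt k})$ for a constant $c$. Kadria and Roditty \cite{KR25} lowered the constant to $2\sqrt2$. Thus near-linear construction time was known only for graphs with $n^{1+\Omega(1/\sqrt k)}$ edges, although the oracle has size only about $n^{1+1/k}$. Table~\ref{tab} lists these bounds.

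\begin{table}[h]
\centering
\begin{tabular}{l|c|l}
\toprule
\bf Construction time & \bf Deterministic & \bf Ref\\
\midrule
$O(kmn^{1/k})$ & no & \cite{TZ05}\\
$\Ot(mn^{1/k})$ & yes & \cite{RTZ05}\\
$\Ot(n^2)$ & no & \cite{BK10}\\
\midrule
$O(\sqrt k\,m+kn^{1+c/\sqrt k})$ & no & \cite{Wul12}\\
$\Ot(m+n^{1+2\sqrt2/\sqrt k})$ & no & \cite{KR25}\\
\midrule
$O(km+n^{1+1/k^{1-o(1)}})$ & yes & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\caption{Constructions of oracles with stretch $2k-1$ and size $O(kn^{1+1/k})$ for weighted graphs. Bounds tailored to small $k$ are omitted.}
\label{tab}
\end{table}

\subsection{Our results}

Our main result closes this gap up to a factor $k^{o(1)}$ in the exponent.

\begin{theorem}\label{thm:main}
Given a weighted undirected graph with $n$ vertices and $m$ edges, and an integer $2\le k\le\log n$, one can deterministically construct a distance oracle with stretch $2k-1$, size $O(kn^{1+1/k})$ and query time $O(k)$ in time
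\[
O\big(km+n^{1+\varphi(k)}\big),\qquad\text{where}\quad \varphi(k)=\frac{2^{O(\log^{2/3}k)}}{k}.
\]
\end{theorem}

There is no restriction on the range of the weights. The theorem is derived from the following one, which is the main technical result.

\begin{theorem}\label{thm:core}
Let $2\le K\le\log n$ be an integer and let $q=\lceil\max\{n^{1/K},\log n\}\rceil$. In time $O(Km)+\Ot(nq^2)$ one can deterministically construct a distance oracle with stretch $K\cdot2^{O(\log^{2/3}K)}$, size $\Ot(nq)$ and query time $O(K)$. If queries are confined to a given set of at most $n/q^2$ vertices, the size is $O(Kn)$.
\end{theorem}

Taking $K=\lceil3/\gamma\rceil$ shows what can be done in linear time.

\begin{corollary}\label{cor}
For every fixed $0<\gamma<1$, a graph with $m\ge n^{1+\gamma}$ edges can be preprocessed deterministically in $O(m)$ time into an oracle with constant query time and stretch $(1/\gamma)^{1+o(1)}$, where the $o(1)$ vanishes as $\gamma\to0$.
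\end{corollary}

The earlier constructions give stretch $O(1/\gamma^2)$ in this setting.

Our bounds have two limitations. We do not reach the exponent $O(1/k)$, and we leave open whether it can be reached. Also, the constants in our analysis are very large, so the improvement is asymptotic in $k$ and does not affect the known bounds for small $k$.

\subparagraph*{Organization.}
Section~\ref{sec:overview} outlines the ideas. Section~\ref{sec:fw} derives Theorem~\ref{thm:main} from Theorem~\ref{thm:core}. Section~\ref{sec:oracle} describes the oracle of Theorem~\ref{thm:core}, and Section~\ref{sec:stretch} bounds its stretch.

\subsection{Related work}

Chechik \cite{Che15} achieved stretch $2k-1$ with size $O(n^{1+1/k})$ and constant query time, but with a slower construction. Chechik, Lifshitz, Kadria and Roditty \cite{CLKR26} recently showed that $m$ pairs given in advance can be approximated with stretch $\frac65k+O(1)$ in $\Ot(mn^{1/k})$ time. Abboud, Bringmann, Khoury and Zamir \cite{ABKZ22} gave fine-grained reductions indicating that oracles with stretch $k$ and fast queries need $m^{1+\Omega(1/k)}$ preprocessing time in sparse graphs.

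Several of our ingredients come from earlier work. The reduction in Section~\ref{sec:fw} is a deterministic version of an argument of Wulff-Nilsen \cite{Wul12}. Our two kinds of ``ladders'' are variants of the hierarchies of \cite{BS07} and \cite{TZ05}, derandomized as in \cite{RTZ05}. Alternating contraction with increasingly aggressive sampling is familiar from \cite{EP04,BP20,BDGMN21}. The last of these obtains spanners of stretch $k^{1+o(1)}$ in few parallel rounds. The incremental oracle of \cite{ADFSW} likewise uses a shrinking set of centers to pay for larger searches. Searching many scales for one with little growth, as in Lemma~\ref{lem:gap}, follows an idea used for $0$-extension in \cite{FHRT03}. The new parts are the way the levels feed shortcuts to one another, and the proof that their losses do not accumulate.

\section{Preliminaries}

We assume that $G$ is simple and connected, that weights are positive, and that $n$ exceeds a suitable constant. Weights can be added and compared in constant time. The notation $\Ot$ hides factors polylogarithmic in $n$, and $\log$ is to base $2$. We put $d(v,Z)=\min_{z\in Z}d(v,z)$, which is $\infty$ for $Z=\emptyset$. One run of Dijkstra's algorithm gives every $v$ this distance and a nearest vertex of $Z$, in $O(m+n\log n)$ time. Lists are stored in deterministic dictionaries with linear size, constant lookup time and near-linear construction time \cite{HMP01}.

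We use three standard facts. The first is the greedy bound for hitting sets.

\begin{fact}\label{f:hit}
Let $r\ge1$. Given at most $n$ subsets of a set $Z$, each of size at least $r(1+\ln n)$, one can deterministically find in near-linear time at most $|Z|/r$ elements of $Z$ that meet every subset.
\end{fact}

\begin{fact}[\cite{RTZ05}]\label{f:near}
Given a weighted graph with $n'\le n$ vertices and $m'$ edges, a set of sources, and an integer $\ell$, one can deterministically find for every vertex its $\ell$ nearest sources (all reachable sources, if there are fewer) and their distances, in time $\Ot(\ell(m'+n'))$.
\end{fact}

\begin{fact}[\cite{RTZ05}]\label{f:tz}
For $k\le\log n$, an oracle with stretch $2k-1$, size $O(kn^{1+1/k})$ and query time $O(k)$ can be constructed deterministically in time $\Ot((m+n)n^{1/k})$.
\end{fact}

\section{Paper overview}\label{sec:overview}

\subparagraph*{Where the square root comes from.}
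In time about $m+n^{1+O(1/K)}$ one can compute a spanner of stretch $O(K)$ and then an oracle of stretch $O(K)$ for the spanner. The combined stretch is $O(K^2)$, which forces $K\approx\sqrt k$.

\subparagraph*{Offsetting the two losses.}
A hierarchical spanner stretches an edge by a factor $j$ only if the edge is close to a set of about $n^{1-j/K}$ centers. Suppose that we contract the graph onto these centers and sparsify it. The result is small enough that we can afford an oracle of stretch $O(K/j)$ for it, and the product of the two losses is $O(K)$. We therefore work in stages $i=0,1,\dots$, where stage $i$ serves $j=b^i$ for a large constant $b$.

\subparagraph*{Lifting.}
A shortest path may mix edges that belong to many different stages, whereas a query is answered within a single stage. The parts of the path that belong to low stages must be \emph{lifted} to a higher one. To make this possible, the distances stored by each stage are passed to later stages as extra edges.

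A lift from stage $a$ to stage $c$ may multiply lengths by $b^{c-a}$ for free, because the oracle of stage $c$ is more accurate by that factor. In general a lift loses somewhat more. Paying the excess in each of $\Theta(\log K)$ stages would cost a power of $K$.

We identify two harmless kinds of lift. A \emph{long} lift skips so many stages that its excess is absorbed by a tiny allowance per stage. A lift \emph{across a gap} takes place where the centers of stage $c+1$ are much farther away than those of stage $c$, and it has no excess at all.

To see that these suffice, cut the path into many short pieces and handle them inductively. If all pieces end up far below the stage appropriate for the whole path, long lifts apply. Otherwise some piece ends up close to that stage. Then only a few stages separate a very small distance from a very large one, so there is a gap.

\section{A framework for exact stretch}\label{sec:fw}

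The following lemma shows that it is enough to handle a small set of vertices with stretch $k/2$.

\begin{lemma}\label{lem:fw}
Let $6\le k\le\log n$ and $q\ge2$. Suppose that for any $S\subseteq V$ with $|S|\le n/q^2$ we can deterministically build, in time $\tau$, an oracle for pairs in $S$ with stretch $k/2$, size $O(kn)$ and query time $O(k)$. Then we can deterministically build an oracle for $G$ with stretch $2k-1$, size $O(kn^{1+1/k})$ and query time $O(k)$ in time $\tau+O(m)+\Ot(n^{1+1/k}q^2)$.
\end{lemma}

\begin{proof}
Let $\ell=\lceil q^2(1+\ln n)\rceil$. Every vertex selects its $\ell$ lightest incident edges, or all of them if it has fewer. Let $G'$ consist of the selected edges. By Fact~\ref{f:hit} we find a set $S$ of at most $n/q^2$ vertices such that every vertex of degree at least $\ell$ has selected an edge leading to $S$.

We store the oracle of Fact~\ref{f:tz} for $G'$ and the assumed oracle for $S$. For each $v$ we also store $d(v,S)$ and a nearest vertex $s(v)\in S$. The time and size bounds follow. A query $(u,v)$ returns the smaller of two numbers: the estimate in $G'$, and $d(u,S)+d(v,S)$ plus the estimate for $(s(u),s(v))$. Neither is less than $d(u,v)$.

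If a shortest $u$--$v$ path lies in $G'$, the first number has stretch $2k-1$. Otherwise the path has an edge that neither endpoint selected. Each of these endpoints has an edge to $S$ that is no heavier, so $d(u,S),d(v,S)\le d(u,v)$. Hence $d(s(u),s(v))\le3d(u,v)$, and the second number has stretch at most $2+3k/2\le2k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let the stretch in Theorem~\ref{thm:core} be at most $K2^{c_0\log^{2/3}K}$, and put $K=\lfloor k/2^{1+c_0\log^{2/3}k}\rfloor$. If $k$ is below a suitable constant, Fact~\ref{f:tz} already gives the claimed bound, for a large enough constant in $\varphi$. Otherwise $K\ge2$ and the stretch is at most $k/2$. Lemma~\ref{lem:fw} then gives construction time $O(Km)+\Ot(n^{1+3/K})$.

It remains to absorb the logarithmic factors. Let $\psi=2^{\log^{2/3}k}/k$. If $k\le\sqrt{\log n}$ then $\log(n^\psi)\ge\sqrt{\log n}$. If $\sqrt{\log n}<k\le\log n$ then $\log(n^\psi)\ge2^{(\frac12\log\log n)^{2/3}}$. In both cases $n^\psi$ exceeds every fixed power of $\log n$ for large $n$, so we may take $\varphi(k)=3/K+\psi$.
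\end{proof}

\section{The distance oracle}\label{sec:oracle}

In this section and the next we prove Theorem~\ref{thm:core}. Put
\[
b=1000,\qquad q_i=q^{\,b^i},\qquad \ell_i=\lceil q_i(1+\ln n)\rceil .
\]

\subsection{Details of the construction}

Stage $i$ receives a set $T_i\subseteq V$ of \emph{terminals} and a set $E_i$ of weighted edges on $V$. Initially $T_0=V$, and $E_0$ consists of $E$ and a loop of weight $0$ at each vertex. Every edge that we create has weight at least the distance in $G$ between its endpoints. The construction ends when $T_i=\emptyset$. We write $h_i(v)=d(v,T_i)$, and $p_i(v)$ for a nearest terminal to $v$. Both refer to the true metric of $G$.

\subparagraph*{Ladders.}
A \emph{ladder} of stage $i$ is a sequence of \emph{rungs} $T_i=Z_0\supseteq Z_1\supseteq\cdots$, built as follows. Given $Z_t\ne\emptyset$, each terminal $z\in T_i$ is offered some \emph{candidates} from $Z_t$, each with a weight. A candidate offered several times counts with its least weight. The terminal keeps the $\ell_i$ lightest candidates in a list $L_t(z)$, or all of them if there are fewer. By Fact~\ref{f:hit} we then choose $Z_{t+1}\subseteq Z_t$, of size at most $|Z_t|/q_i$, that meets every list with $\ell_i$ entries. All rungs after an empty rung are empty. This ensures:
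\begin{itemize}
\item[($*$)] If a candidate offered to $z$ with weight $\omega$ is missing from $L_t(z)$, then $L_t(z)$ contains a vertex of $Z_{t+1}$ with weight at most $\omega$.
\end{itemize}
We regard an entry $f\in L_t(z)$ as a weighted edge $(z,f)$.

\subparagraph*{Stage $i$.}
\begin{enumerate}
\item Compute $h_i$ and $p_i$.
\item \emph{Contract and sparsify.} Build a ladder with rungs $X^i_t$. For rung $t$, compute for every $u\in V$ a nearest vertex $f_t(u)\in X^i_t$ in $G$. For every edge $(u,v)\in E_i$ of weight $\omega$, in both orientations, offer $f_t(u)$ to the terminal $p_i(v)$ with weight $h_i(v)+\omega+d(u,X^i_t)$. Let $H_i$ be the graph on $T_i$ formed by all list entries of this ladder.
\item \emph{Build an oracle for $H_i$.} Build a second ladder, with rungs $Y^i_t$. The candidates of a terminal $z$ are the vertices of $Y^i_t$ reachable from $z$ in $H_i$, weighted by their distance in $H_i$. The lists are computed by Fact~\ref{f:near}.
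\item \emph{Pass on shortcuts.} Let $E_{i+1}$ consist of $E_i$, all list entries of the second ladder, and the edges $(v,p_i(v))$ of weight $h_i(v)$ for $v\in V$.
\end{enumerate}
For $j\ge1$, the terminal set $T_j$ is the union over all executed stages $i<j$ of
\begin{equation}\label{eq:T}
X^i_t\cup Y^i_t,\qquad\text{where } t=2b^{\,j-i}.
\end{equation}
The rungs of stage $i$ are nested subsets of $T_i$, so $T_0\supseteq T_1\supseteq\cdots$ and $h_0\le h_1\le\cdots$. Beyond the last stage, $T_j=\emptyset$ and $h_j=\infty$.

\subparagraph*{Queries.}
The oracle stores $h_i$, $p_i$ and the lists of the second ladder of every stage. Consider a query $(u,v)$ with $u\ne v$. For each stage $i$ and each rung $t$, let $f$ be a lightest entry of $L_t(p_i(u))$, if this list is nonempty. If $f\in L_t(p_i(v))$, we obtain a walk
\begin{equation}\label{eq:walk}
u,\ p_i(u),\ f,\ p_i(v),\ v
\end{equation}
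of four edges of $E_{i+1}$. We return the least weight of a walk found in this way. The answer is never less than $d(u,v)$.

\subsection{Bounding time and size}

\begin{lemma}\label{lem:time}
The construction time, size and query time are as stated in Theorem~\ref{thm:core}. Every executed stage $i$ satisfies $b^i\le K$, and each of its ladders has at most $2K/b^i$ nonempty rungs.
\end{lemma}

\begin{proof}
Rung $t$ of a ladder of stage $i$ has at most $n/q^{\,tb^i}$ vertices, so it is empty if $tb^i>K$. By \eqref{eq:T}, for $j\ge1$ we have $|T_j|\le2jn/q_j^2$, and $T_j\neq\emptyset$ implies $2b^j\le K$. Hence every executed stage has $b^i\le K$ and at most $K/b^i+1\le2K/b^i$ nonempty rungs per ladder. There are $O(K)$ nonempty rungs in total, which gives the query time.

The lists of stage $0$ have $\Ot(nq)$ entries. Since $q\ge\log n$, the lists of a stage $i\ge1$ have $O(|T_i|\ell_iK/b^i)=O(iKn/b^i)$ entries, which sums to $O(Kn)$. Thus the size is $\Ot(nq)$ and $|E_i|\le m+\Ot(nq)$. If queries are confined to a set $S$ with $|S|\le n/q^2$, we keep $h_i$, $p_i$ and the lists of stage $0$ only for vertices of $S$. These take $O(|S|K\ell_0)=O(Kn)$ space.

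A rung of a first ladder needs one run of Dijkstra's algorithm in $G$, one scan of $E_i$, and a hitting set. In the scan we group the offers by terminal, remove repeated candidates using a scratch array, and apply linear-time selection. The rung therefore costs $O(m)+\Ot(nq)$. The graph $H_i$ has $\Ot(|T_i|q_i)$ edges, so a rung of a second ladder costs $\Ot(|T_i|q_i^2)=\Ot(nq^2)$. Summing over the rungs completes the proof.
\end{proof}

\subsection{Basic properties}

For $u,v\in V$ and an executed stage $i$, define
\[
\delta_i(u,v)=h_i(u)+d_{H_i}(p_i(u),p_i(v))+h_i(v).
\]
This function satisfies the triangle inequality. Define also the \emph{heights}
\[
x^i_t(v)=d(v,X^i_t),\qquad y^i_t(v)=h_i(v)+d_{H_i}(p_i(v),Y^i_t).
\]
Both sequences equal $h_i(v)$ at $t=0$ and are nondecreasing in $t$. By \eqref{eq:T}, for $j>i$,
\begin{equation}\label{eq:escape}
x^i_t(v)\ge h_j(v)\quad\text{and}\quad y^i_t(v)\ge h_j(v)\qquad\text{for } t=2b^{\,j-i}.
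\end{equation}

A ladder connects a pair wherever the height jumps.

\begin{lemma}\label{lem:jump}
Let $i$ be a stage and $D>0$.
\begin{enumerate}
\item[(a)] Let $(u,v)\in E_i$ have weight $\omega$, with $h_i(u)+\omega+h_i(v)\le D$. If $x^i_{t+1}(u)>x^i_t(u)+2D$, then $\delta_i(u,v)\le2x^i_t(u)+2D$.
\item[(b)] Let $\delta_i(u,v)\le D$. If $y^i_{t+1}(u)>y^i_t(u)+2D$, then the walk \eqref{eq:walk} exists for rung $t$ and has weight at most $2y^i_t(u)+D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $x=x^i_t(u)$. The vertex $f_t(u)$ is offered to $p_i(v)$ with weight $h_i(v)+\omega+x$. If it were not kept, then by ($*$)
\[
x^i_{t+1}(u)\le d(u,p_i(v))+h_i(v)+\omega+x\le x+2D,
\]
a contradiction. Through the loop at $u$, the same vertex is offered to $p_i(u)$ with weight $h_i(u)+x$, and it is kept for the same reason. Hence $d_{H_i}(p_i(u),p_i(v))\le2x+D$. Adding $h_i(u)+h_i(v)\le D$ gives the claim.

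(b) Let $f$ be the entry used by the query, and let $y=d_{H_i}(p_i(u),f)=y^i_t(u)-h_i(u)$. The distance in $H_i$ from $p_i(v)$ to $f$ is at most $y+D$. If $f\notin L_t(p_i(v))$, then by ($*$) some vertex of $Y^i_{t+1}$ is within distance $y+2D$ of $p_i(u)$ in $H_i$, a contradiction. So the walk exists, and its weight is at most $2y+\delta_i(u,v)\le2y^i_t(u)+D$.
\end{proof}

Jumps are found by the following observation. Suppose that a nondecreasing sequence has $z_s\le z$ and $z_{s+r}>z+2rD$, where $r\ge1$. Then the first $t\ge s$ with $z_{t+1}>z_t+2D$ exists, and
\begin{equation}\label{eq:climb}
z_t\le z+2(r-1)D.
\end{equation}

\begin{lemma}\label{lem:climb}
Let $i$ be a stage, $j>i$, $\kappa=b^{\,j-i}$ and $D>0$. Suppose that $h_j(u)>5\kappa D$.
\begin{enumerate}
\item[(a)] If $(u,v)\in E_i$ has weight $\omega$ and $h_i(u)+\omega+h_i(v)\le D$, then $\delta_i(u,v)\le8\kappa D$.
\item[(b)] If $\delta_i(u,v)\le D$, then $E_{i+1}$ contains a $u$--$v$ walk with four edges and weight at most $8\kappa D$.
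\end{enumerate}
\end{lemma}

\begin{proof}
In both cases the relevant height of $u$ is at most $D$ at rung $0$. By \eqref{eq:escape} it exceeds $D+4\kappa D$ at rung $2\kappa$. By \eqref{eq:climb} there is a jump from a height of at most $(4\kappa-1)D$. Now apply Lemma~\ref{lem:jump}.
\end{proof}

\begin{lemma}\label{lem:query}
For $u\ne v$ and every stage $i$, the answer to the query $(u,v)$ is at most $8Kb^{-i}\,\delta_i(u,v)$.
\end{lemma}

\begin{proof}
Let $D=\delta_i(u,v)$, which we may assume is finite. By Lemma~\ref{lem:time}, $y^i_r(u)=\infty$ for some $r\le2K/b^i$. Since $y^i_0(u)\le D$, \eqref{eq:climb} and Lemma~\ref{lem:jump}(b) show that the query finds a walk of weight at most $4rD$.
\end{proof}

\section{Bounding the stretch}\label{sec:stretch}

By Lemma~\ref{lem:query}, it suffices to find for each pair $u,v$ a stage $i$ at which $\delta_i(u,v)$ is not much more than $b^id(u,v)$. The following parameters appear only in the analysis:
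\begin{gather*}
g=\lceil\log^{1/3}K\rceil,\qquad \beta=2^{1/g},\qquad M=320\,b^{16g+1},\qquad \Delta=\lceil g\log(20M)\rceil,\\
W=2\cdot100^{3b^2},\qquad \Lambda=3M(2bW)^\Delta,\qquad R_i=\Lambda(\beta b)^i,\qquad F_i=3M\Lambda R_i .
\end{gather*}
Here $\beta\le2$ is the allowance per stage, and $W$ is an absolute constant. Note that $\beta^\Delta\ge20M$, $\Lambda\ge30M$ and $\log\Lambda=O(g^2)$.

For a stage $a$, an \emph{$a$-chain} is a sequence of vertices $v_0,\dots,v_r$ with $r\ge1$, together with its \emph{steps} $\delta_a(v_{s-1},v_s)$ for $1\le s\le r$. Its \emph{cost} is the sum of the steps, and its \emph{mesh} is the largest step. To \emph{lift} it to stage $c$ is to choose a subsequence with the same ends and regard it as a $c$-chain.

We choose such subsequences greedily. Standing at a vertex $u$ of the chain, we fix a threshold $D$ that is at least twice the mesh. We then advance over as many steps as possible while their sum stays at most $D$. These steps form a \emph{block}. If the block ends at $v$, then $\delta_a(u,v)\le D$. Unless the block is the last one, its steps sum to at least $D/2$.

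\subsection{Lifting}

The first lemma will be used for long lifts.

\begin{lemma}\label{lem:long}
Let $c$ be a stage and $\rho>0$. Let $U$ be the set of vertices $u$ such that $h_c(u)\le2\rho$ and $h_{c+j}(u)>(\beta b)^j\rho$ for all $j\ge1$.
\begin{enumerate}
\item[(a)] Every edge $(u,v)$ of $G$ with $u,v\in U$ and weight at most $\rho$ has $\delta_c(u,v)\le M\rho$.
\item[(b)] Let $a<c$ and $\kappa=b^{\,c-a}$. An $a$-chain in $U$ with cost $C$ and mesh at most $\rho/(10\kappa)$ can be lifted to a $c$-chain with cost at most $10M\kappa C+M\rho$ and mesh at most $M\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a walk in $E_c$ that starts in $U$ and has weight at most $2b\rho$. Let $(u',v')$ be one of its edges, of weight $\omega$. Then
\[
h_c(u')+\omega+h_c(v')\le4\rho+6b\rho\le10b\rho .
\]
For $j=16g$ we have $\beta^j=2^{16}$, and so
\[
h_{c+j}(u')>2^{16}b^j\rho-2b\rho\ge5b^j\cdot10b\rho .
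\]
Lemma~\ref{lem:climb}(a) gives $\delta_c(u',v')\le80b^{j+1}\rho=M\rho/4$. This proves (a).

For (b), form blocks with the threshold $D=\rho/(5\kappa)$. Consider a block from $u$ to $v$. We have $h_{c+1}(u)>b\rho=5b^{\,c+1-a}D$. By Lemma~\ref{lem:climb}(b), there is a $u$--$v$ walk of four edges in $E_{a+1}\subseteq E_c$ with weight at most $8b\kappa D\le2b\rho$. By the previous paragraph and the triangle inequality, $\delta_c(u,v)\le M\rho$. There are at most $2C/D+1$ blocks, and the bound on the cost follows.
\end{proof}

The second lemma lifts across a gap. Its point is that the factor $10M$ is replaced by $1/2$.

\begin{lemma}\label{lem:gap}
Let $c$ be a stage and $\rho>0$. Let $U$ be the set of vertices $u$ such that $h_c(u)\le2\rho$ and $h_{c+1}(u)>W\rho$.
\begin{enumerate}
\item[(a)] Every edge $(u,v)$ of $G$ with $u,v\in U$ and weight at most $\rho$ has $\delta_c(u,v)\le3W\rho$.
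\item[(b)] Let $a<c$ and $\kappa=b^{\,c-a}$. An $a$-chain in $U$ with cost $C$ and mesh at most $\rho/\kappa$ can be lifted to a $c$-chain with cost at most $\kappa C/2+3W\rho$ and mesh at most $3W\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Lemma~\ref{lem:climb}(a) with $j=c+1$ and $D=5\rho$, which gives $\delta_c(u,v)\le40b\rho$.

For (b), put $r=\kappa/b$, a positive integer. Suppose that the next block is to start at $u$.

\textbf{Choosing a scale.}
Divide the interval $(2\rho,W\rho]$ into $3b^2$ windows of the form $(z,100z]$. By \eqref{eq:escape}, at most $2b$ indices $t$ have $x^c_t(u)\le W\rho$, and at most $2b\kappa$ indices $t$ have $y^a_t(u)\le W\rho$. So at most $2b$ windows contain a height $x^c_t(u)$. At most $2b\kappa/r=2b^2$ windows contain $y^a_t(u)$ for $r$ or more indices $t$. Since $3b^2>2b^2+2b$, some window $(z,100z]$ is of neither kind.

Form the block with the threshold $D=z/r$, which is at least twice the mesh because $z\ge2\rho$. Let $v$ be the end of the block.

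\textbf{Finding a shortcut.}
We have $y^a_0(u)=h_a(u)\le h_c(u)\le z$. Let $s$ be the last index with $y^a_s(u)\le z$. By the choice of the window, $y^a_{s+r}(u)>100z>z+2rD$. Now \eqref{eq:climb} and Lemma~\ref{lem:jump}(b) give a $u$--$v$ walk of four edges in $E_{a+1}\subseteq E_c$, of weight at most
\[
2\big(z+2(r-1)D\big)+D\le6z .
\]

\textbf{Spanning the shortcut.}
Let $t$ be the last index with $x^c_t(u)\le z$. It exists because $x^c_0(u)=h_c(u)\le z$. By the choice of the window, $x^c_{t+1}(u)>100z$.

Let $(u',v')$ be an edge of the walk, of weight $\omega$. Both of its ends are within distance $6z$ of $u$ in $G$. Therefore
\[
h_c(u')+\omega+h_c(v')\le20z,\qquad x^c_t(u')\le7z,\qquad x^c_{t+1}(u')>94z .
\]
Lemma~\ref{lem:jump}(a), applied with $20z$ in the role of $D$, gives $\delta_c(u',v')\le54z$. Hence $\delta_c(u,v)\le216z$.

\textbf{Summing up.}
Since $z\le W\rho/100$, every new step is at most $3W\rho$. In every block but the last, the old steps sum to at least $D/2=z/(2r)$. The new step is then at most $432r\le\kappa/2$ times this sum. Adding over the blocks gives the bound on the cost.
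\end{proof}

\subsection{Representing a path in a single stage}

For a path $Q$ in $G$ with at least one edge, let $|Q|$ be its weight, and define
\[
h_j(Q)=\min_{v\in V(Q)}h_j(v),\qquad I(Q)=\max\{j:\ h_j(Q)\le R_j|Q|\}.
\]
Since $h_0=0$ and $h_j=\infty$ beyond the last stage, $I(Q)$ is an executed stage. If $Q'$ is a subpath of $Q$, then $I(Q')\le I(Q)$.

\begin{lemma}\label{lem:path}
For every such path $Q$ there are a stage $c\le I(Q)$ and a $c$-chain of vertices of $Q$, joining the ends of $Q$, with cost at most $F_c|Q|$ and mesh at most $MR_c|Q|$.
\end{lemma}

\begin{proof}
We use induction on the number of edges. Let $\lambda=|Q|$, $\lambda'=\lambda/\Lambda$ and $i=I(Q)$.

\textbf{Cutting the path.}
Call an edge of $Q$ \emph{heavy} if its weight exceeds $\lambda'$. Consider the maximal subpaths of $Q$ that have at least one edge and no heavy edge. Such a subpath of weight less than $\lambda'$ forms one \emph{small} piece. It is adjacent to a heavy edge, because it is not all of $Q$. Any other such subpath is cut into pieces of weight between $\lambda'$ and $3\lambda'$. To do so, close a piece as soon as its weight reaches $\lambda'$, and append the remainder to the last piece.

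Every piece $P$ has weight at most $3\lambda'<\lambda$, so it has fewer edges than $Q$. By induction it has an $a$-chain, for some $a=a(P)\le i$, with
\begin{equation}\label{eq:piece}
\text{cost}\le F_a|P|,\qquad \text{mesh}\le3MR_a\lambda'\le\rho_0/b^{\,i-a},\qquad\text{where }\rho_0=\frac{3MR_i\lambda}{\Lambda}.
\end{equation}
Note that $\rho_0\ge\lambda$, since $R_i\ge\Lambda$. If $Q$ is a single edge, then this edge is heavy and there are no pieces, so the base case is included.

We will find a stage $c\le i$, with $c\ge a(P)$ for every piece $P$, such that:
\begin{itemize}
\item[(A)] every heavy edge $(u,v)$ has $\delta_c(u,v)\le MR_c\lambda$;
\item[(B)] the chain of every piece $P$ with $a(P)<c$ can be lifted to a $c$-chain with cost at most $F_c|P|/2+MR_c\lambda$ and mesh at most $MR_c\lambda$.
\end{itemize}

\textbf{Case 1: every piece has $a(P)\le i-\Delta$.}
This includes the case in which there are no pieces. Take $c=i$ and $\rho=R_i\lambda\ge\lambda$. By the definition of $I(Q)$, every vertex $u$ of $Q$ has $h_c(u)\le\rho+\lambda\le2\rho$ and $h_{c+j}(u)>(\beta b)^j\rho$ for all $j\ge1$. So Lemma~\ref{lem:long} applies, and its first part gives (A).

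Let $P$ be a piece, $a=a(P)$ and $\kappa=b^{\,c-a}$. By \eqref{eq:piece} and $\Lambda\ge30M$, its chain has mesh at most $\rho/(10\kappa)$. Moreover,
\[
F_c=\beta^{\,c-a}\kappa F_a\ge20M\kappa F_a .
\]
Hence Lemma~\ref{lem:long}(b) gives (B).

\textbf{Case 2: the largest value $a^*$ of $a(P)$ exceeds $i-\Delta$.}
Every vertex of an $a^*$-chain has $h_{a^*}$ at most the mesh. Thus \eqref{eq:piece} gives $h_{a^*}(Q)\le\rho_0$. On the other hand, $i+1-a^*\le\Delta$ and
\begin{equation}\label{eq:range}
W^\Delta\rho_0=\frac{R_i\lambda}{(2b)^\Delta}<h_{i+1}(Q).
\end{equation}
So there is a least $c\in[a^*,i]$ with $h_{c+1}(Q)>W^{\,c+1-a^*}\rho_0$.

Put $\rho=W^{\,c-a^*}\rho_0\ge\lambda$. By minimality, $h_c(Q)\le\rho$. Every vertex $u$ of $Q$ therefore has $h_c(u)\le2\rho$ and $h_{c+1}(u)>W\rho$, and Lemma~\ref{lem:gap} applies. Since $i-c<\Delta$, we have $R_i\le(2b)^\Delta R_c$, so \eqref{eq:range} yields
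\[
3W\rho\le3W^\Delta\rho_0\le3R_c\lambda\le MR_c\lambda .
\]
Lemma~\ref{lem:gap}(a) now gives (A).

Let $P$ be a piece with $a=a(P)<c$, and let $\kappa=b^{\,c-a}$. By \eqref{eq:piece} its chain has mesh at most $\rho/\kappa$. As $\kappa F_a\le F_c$, Lemma~\ref{lem:gap}(b) gives (B).

\textbf{Joining the chains.}
Concatenate, in the order of $Q$, the heavy edges, the lifted chains, and the unchanged chains of the pieces with $a(P)=c$. The result is a $c$-chain with mesh at most $MR_c\lambda$.

To bound its cost, note that $MR_c\lambda=F_c\lambda'/3$. An unchanged piece costs at most $F_c|P|$. A lifted piece that is not small costs at most
\[
F_c|P|/2+F_c\lambda'/3\le F_c|P| .
\]
For a lifted small piece, charge the term $F_c\lambda'/3$ to an adjacent heavy edge, which leaves at most $F_c|P|$. A heavy edge pays for itself and for at most two small pieces. This is at most $F_c\lambda'$, which is less than $F_c$ times its weight. The total cost is therefore at most $F_c|Q|$.
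\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Lemma~\ref{lem:time} gives the time and size bounds. Let $u\ne v$, and apply Lemma~\ref{lem:path} to a shortest $u$--$v$ path. By the triangle inequality, some stage $c$ has $\delta_c(u,v)\le F_c\,d(u,v)$. By Lemma~\ref{lem:query}, the stretch is at most
\[
8Kb^{-c}F_c=24M\Lambda^2\beta^{\,c}K .
\]
We have $24M\Lambda^2=2^{O(g^2)}$. Since $b^c\le K$, we also have $\beta^{\,c}\le2^{(\log K)/g}$. With $g=\lceil\log^{1/3}K\rceil$, both factors are $2^{O(\log^{2/3}K)}$.
\end{proof}

\end{document}
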